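\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\smallskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\corad}{corad}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{sproposition}[stheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{sremark}[stheorem]{Remark}
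\newtheorem{sremarks}[stheorem]{Remarks}

\numberwithin{equation}{section}

\title[Canonical flasque resolutions]{Canonical flasque resolutions of \\ reductive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We attach to every reductive group scheme $G$ over an arbitrary scheme a canonical central extension by a torus, which commutes with base change and is $\Aut(G)$-equivariant. It is a flasque resolution if and only if $G$ is linear, and it is always one locally for the Nisnevich topology. Over a connected base, we also construct flasque resolutions of linear groups which are functorial for all homomorphisms, provided that the torsion of the fundamental groups has bounded exponent. Over an infinite field this bound is necessary. Full functoriality cannot be combined with base change, even for tori.
\end{abstract}

\maketitle

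\section{Introduction}

Let $G$ be a reductive group over a field. A flasque resolution of $G$ is a central extension
$$
1 \to F \to \widetilde G \to G \to 1
$$
in which $F$ is a flasque torus and $\widetilde G$ is an extension of a quasi-trivial torus $Q$ by a simply connected semisimple group. Its existence is due to Colliot-Th\'el\`ene \cite{CT}, after the case of tori \cite{EM, CTS1, CTS2}. Gonz\'alez-Avil\'es extended this result to connected, locally noetherian, geometrically unibranch bases \cite[Proposition 3.2]{Go}. Zhao extended it to all connected bases when the radical of $G$ is isotrivial \cite[Theorem A.4.1]{Ce}.

The closest work to ours is Gille's \cite{Gi2}. He shows that over a connected base a flasque resolution exists if and only if $G$ is linear, and that $F$ and $Q$ can then be split by any Galois cover which splits Borovoi's fundamental group $\pi_1(G)$ ({\it ibid}, Theorem 3.4). This answers a question from \cite[Remarque 6.4.1]{CT}. He deduces existence for linear groups over a quasi-compact and quasi-separated base \cite[Theorem 3.6]{Gi2}. These constructions all depend on the choice of a finite Galois group and of a resolution of a module over it.

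Our aim is to remove both the hypotheses and the choices. We construct a {\it canonical} extension $\widetilde G \to G$ for every reductive group scheme $G$ over every scheme $S$ (Theorem \ref{thm_main}). It commutes with all base changes and carries an action of the whole group scheme $\Aut(G)$. The tori $F$ and $Q$ are split by every $S$-scheme which splits $\pi_1(G)$. The extension is a flasque resolution exactly when $G$ is linear, so that Gille's criterion holds over any base. If $G$ is not linear, it is still a flasque resolution locally for the Nisnevich topology.

The difficulty is that $\Aut(\pi_1(G))$ is in general an infinite arithmetic group. The main point is to write a finitely generated abelian group $M$ as a quotient of an $\Aut(M)$-lattice of finite rank, which gives a coflasque resolution for all finite subgroups of $\Aut(M)$ at once (Corollary \ref{cor_lattice}).

One would like to have in addition functoriality for all homomorphisms. We show that this is impossible, already for tori (Theorem \ref{thm_tori}). Over a fixed connected base, however, there is a flasque resolution which is functorial for all homomorphisms between linear groups such that $\pi_1(DG)$ is killed by a given integer (Theorem \ref{thm_connected}). This covers all isotrivial tori and all linear groups of bounded rank, with no bound on the splitting covers. Over an infinite field the condition is sharp (Corollary \ref{cor_sharp}). Finally, in bounded rank, we obtain coflasque resolutions which are both functorial and compatible with base change (Theorem \ref{thm_coflasque}). The analogue of this last statement for flasque resolutions is left open.

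\bigskip

\noindent{\bf Conventions and notation.}
Our reference for reductive group schemes is \cite{SGA3}. We write $DG$, $\rad(G)$ and $\corad(G)=G/DG$ for the derived group, the radical and the coradical of $G$. The group $G$ is {\it linear} if it has a faithful representation on a vector bundle. Base schemes are non-empty. Ranks of vector bundles and degrees of finite \'etale covers are locally constant but need not be bounded. A {\it partition} of a scheme is a decomposition into disjoint open subschemes.

An {\it $S$-module} is a locally constant sheaf of finitely generated abelian groups for the \'etale topology of $S$. It is an {\it $S$-lattice} if it is torsion free. The cocharacter functor $T \mapsto T_*$ is an equivalence from $S$-tori to $S$-lattices. An $S$-module is {\it split} if it is constant on each member of a partition of $S$, and {\it isotrivial} if it is split by a finite \'etale cover. An $S$-submodule of a constant module $M_S$ is a locally constant family of subgroups of $M$. Hence both properties pass to submodules and to quotients.

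\section{Central extensions of reductive group schemes and fundamental groups}

\subsection{Fundamental groups}
Let $G$ be a reductive $S$-group scheme. A {\it $t$-resolution} of $G$ is a central extension $1 \to F \to \widetilde G \to G \to 1$ of reductive $S$-group schemes such that $F$ is a torus and $D\widetilde G$ is simply connected. Borovoi and Gonz\'alez-Avil\'es \cite{BG} define a functor $\pi_1$ from reductive $S$-group schemes to $S$-modules. It commutes with base change and satisfies $\pi_1(T)=T_*$ for a torus $T$. We use the following facts from their paper.

\sm

(a) Every $G$ admits a $t$-resolution (Proposition 2.2).

\sm

(b) The functor $\pi_1$ preserves short exact sequences (Theorem 3.8).

\sm

(c) The torsion of $\pi_1(G)$ is $\pi_1(DG)$, and the quotient is $\corad(G)_*$. The torsion vanishes if and only if $DG$ is simply connected (Proposition 2.3).

\sm

(d) If $G$ is split with maximal torus $T$, then $T_* \to \pi_1(G)$ is onto and its kernel is generated by the coroots (Lemma 3.9 and the discussion after it).

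\subsection{Lifting homomorphisms}

\begin{slemma}\label{lem_lift}
Let $1 \to F \to \widetilde G \to G \to 1$ be a $t$-resolution and let $f: H \to G$ be a homomorphism of reductive $S$-group schemes. Then $\pi_1$ induces a bijection between the homomorphisms $H \to \widetilde G$ lifting $f$ and the homomorphisms $\pi_1(H) \to \pi_1(\widetilde G)$ lifting $\pi_1(f)$.
\end{slemma}

\begin{proof}
The group $E= H \times_G \widetilde G$ is a central extension of $H$ by $F$, so it is reductive. By (b), the map $\pi_1(E) \to \pi_1(H) \times_{\pi_1(G)} \pi_1(\widetilde G)$ is a morphism of extensions of $\pi_1(H)$ by $F_*$, hence an isomorphism. We therefore have to compare the homomorphic sections of $E \to H$ with those of $\pi_1(E) \to \pi_1(H)$.

Since $F$ is central, the sections $\sigma: H \to E$ correspond bijectively to the homomorphic retractions $\rho: E \to F$, through the condition that $\rho \circ \sigma$ be trivial. The same holds for $\pi_1(E)$, and $\pi_1$ respects this correspondence. Now (c) gives
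$$
\Hom(E,F)= \Hom(\corad(E),F) = \Hom(\pi_1(E), F_*).
$$
Since $\Hom(F,F)=\Hom(F_*,F_*)$, this bijection matches the retractions on both sides.
\end{proof}

The next statement is an intrinsic form of \cite[Proposition 3.3]{Gi2}, where the extension is built from a pinning and a finite group of automorphisms.

\begin{sproposition}\label{prop_realize}
Let $G$ be a reductive $S$-group scheme, let $P$ be an $S$-lattice and let $q: P \to \pi_1(G)$ be an epimorphism.

\sm

\noindent (1) There is a $t$-resolution $1 \to F \to G_P \to G \to 1$ with an isomorphism $\pi_1(G_P) \cong P$ over $\pi_1(G)$. We have $F_*= \ker(q)$ and $\corad(G_P)_*=P$. These data are unique up to unique isomorphism and commute with base change.

\sm

\noindent (2) Let $(G',P',q')$ be a second such triple. Let $f: G \to G'$ and $u: P \to P'$ be homomorphisms such that $q' \circ u= \pi_1(f) \circ q$. Then there is a unique homomorphism $G_P \to G'_{P'}$ over $f$ which induces $u$.
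\end{sproposition}

\begin{proof}
Assertion (2) is Lemma \ref{lem_lift} applied to $G_P \to G \to G'$. It gives the uniqueness in (1), hence the compatibility with base change. By descent of affine schemes, existence is then local for the \'etale topology.

Choose a $t$-resolution $1 \to T \to H \to G \to 1$. Since $\pi_1(H)$ is a lattice, we may assume that $\pi_1(H) \to \pi_1(G)$ lifts to $u: \pi_1(H) \to P$. Let $F$ be the torus with $F_*=\ker(q)$. The restriction of $u$ to $T_*$ defines $\phi: T \to F$. We embed $T$ centrally in $H \times_S F$ by $t \mapsto (t, \phi(t)^{-1})$ and put $G_P=(H \times_S F)/T$. This group is reductive \cite[XXII.4.3.2]{SGA3} and is a central extension of $G$ by $F$.

By (b) we have $\pi_1(G_P)= (\pi_1(H) \oplus F_*)/T_*$. The map $(x,y) \mapsto u(x)+y$ induces a morphism $\pi_1(G_P) \to P$ of extensions of $\pi_1(G)$ by $F_*$, hence an isomorphism. By (c), $DG_P$ is simply connected and $\corad(G_P)_*=P$.
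\end{proof}

\subsection{Linearity}
A reductive group scheme of constant type, over any base, is linear if and only if its radical is isotrivial \cite[Theorem 4.1]{Gi1}. We restate this criterion as follows.

\begin{slemma}\label{lem_linear}
A reductive $S$-group scheme $G$ is linear if and only if $\pi_1(G)$ is isotrivial.
\end{slemma}

\begin{proof}
Both conditions can be checked on a partition, so we assume that $G$ has constant type. Put $M=\pi_1(G)$ and $Z=\rad(G)_*$. By (b) and (c), $Z$ is a submodule of $M$ and $M/Z$ is killed by some $n \geq 1$. If $M$ is isotrivial, so is $Z$.

Conversely, the torsion of $M$ embeds in $M/Z$, so it is killed by $n$. It follows that $m \mapsto (nm, m \bmod n)$ embeds $M$ in $Z \oplus M/nM$. A finite $S$-module is isotrivial. Thus $M$ is isotrivial if $Z$ is.
\end{proof}

\section{Flasque resolutions}

\subsection{Definitions}
Let $\Gamma$ be a finite group and let $Y$ be a $\Gamma$-lattice. It is a {\it permutation} lattice if it has a $\Gamma$-stable basis. It is {\it coflasque} if $H^1(\Gamma',Y)=0$ for all subgroups $\Gamma'$. It is {\it flasque} if $\widehat H^{-1}(\Gamma',Y)=0$ for all $\Gamma'$, that is, if all the groups of coinvariants $Y_{\Gamma'}$ are torsion free. Duality exchanges the last two properties, and permutation lattices have both \cite[\S 1]{CTS1}.

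We call an $S$-torus flasque (resp.\ coflasque, quasi-trivial) if, on each member of a partition of $S$, its character module is the twist of a flasque (resp.\ coflasque, permutation) $\Gamma$-lattice by a $\Gamma$-torsor, for some finite group $\Gamma$. These properties are stable under base change. The definition of \cite{CTS2, Gi2} imposes the condition on each connected component only. Ours implies it, and the two agree when the connected components are open.

A $t$-resolution $1 \to F \to \widetilde G \to G \to 1$ is a {\it flasque resolution} if $F$ is flasque and $\corad(\widetilde G)$ is quasi-trivial. It is a {\it coflasque resolution} if $F$ is quasi-trivial and $\corad(\widetilde G)$ is coflasque.

A {\it functorial} $t$-resolution on a category of reductive $S$-group schemes is a functor $G \mapsto \widetilde G$ with a natural transformation $\widetilde G \to G$ whose components are $t$-resolutions. When $S$ varies, it {\it commutes with base change} if it comes with isomorphisms $\widetilde{G_{S'}} \cong (\widetilde G)_{S'}$ over $G_{S'}$ which are natural in $G$ and compatible with composition of base changes.

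\subsection{The equivariant case}\label{subsec_equiv}
Let $M$ be a finitely generated abelian group. A {\it factorization} for $M$ is a diagram
$$
M^\flat \xrightarrow{\ i \ } I \xrightarrow{\ j \ } M,
$$
where $M^\flat$ is a subgroup of finite index of $M$, $I$ is a free abelian group of finite rank, and $j \circ i$ is the inclusion. Factorizations form a category, with morphisms of diagrams as arrows.

Given a factorization, put $A=M/M^\flat$. Let $\ZZ[A]$ be the free abelian group on symbols $[a]$ for $a \in A$, and map it to $A$ by $[a] \mapsto a$. The fiber product $L= M \times_A \ZZ[A]$ is an extension of $\ZZ[A]$ by $M^\flat$. We push it out along $i$, that is, we put
$$
P= (I \oplus L) \big/ \bigl\{ \bigl(i(m), -(m,0)\bigr) \mid m \in M^\flat \bigr\}.
$$
This gives an exact sequence
\begin{equation}\label{seq_P}
0 \to I \to P \to \ZZ[A] \to 0,
\end{equation}
so that $P$ is free of finite rank. We define maps $q: P \to M$ and $\sigma: M \to P$ by
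$$
q\bigl(y,(m,z)\bigr)= j(y)+m, \qquad \sigma(m)= \bigl(0,(m, [m \bmod M^\flat])\bigr).
$$
The map $q$ is a well defined homomorphism because $j \circ i$ is the inclusion. The map $\sigma$ is not additive, but $q \circ \sigma$ is the identity. Thus $q$ is onto, and we get an exact sequence
\begin{equation}\label{seq_C}
0 \to C \to P \xrightarrow{q} M \to 0.
\end{equation}
The two sequences and the map $\sigma$ are functorial in the factorization.

\begin{sproposition}\label{prop_key}
Assume that a finite group $\Gamma$ acts on the factorization and that $I$ is a permutation $\Gamma$-lattice. Then $P$ is a permutation $\Gamma$-lattice and $C$ is coflasque.
\end{sproposition}

\begin{proof}
The lattice $\ZZ[A]$ is a sum of lattices $\ZZ[\Gamma/\Gamma']$, and $\mathrm{Ext}^1_\Gamma(\ZZ[\Gamma/\Gamma'], I)= H^1(\Gamma',I)=0$. Hence \eqref{seq_P} splits, and $P \cong I \oplus \ZZ[A]$ is a permutation lattice. For each subgroup $\Gamma'$ we then have an exact sequence
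$$
P^{\Gamma'} \xrightarrow{q} M^{\Gamma'} \to H^1(\Gamma',C) \to H^1(\Gamma',P)=0.
$$
Since $\sigma$ is equivariant, the first map is onto. Thus $H^1(\Gamma',C)=0$.
\end{proof}

The splitting of \eqref{seq_P} depends on $\Gamma$, but the sequence does not. This is what allows us to deal with infinite groups.

\begin{scorollary}\label{cor_lattice}
Every finitely generated abelian group $M$ fits in an exact sequence
$$
0 \to C(M) \to P(M) \to M \to 0,
$$
with $P(M)$ free of finite rank, which is functorial for isomorphisms. For every action of a finite group on $M$, the lattice $P(M)$ is a permutation lattice and $C(M)$ is coflasque.
\end{scorollary}

\begin{proof}
Let $e$ be the exponent of the torsion subgroup of $M$. Then $\Lambda=eM$ is torsion free and has finite index in $M$. Let $X$ be the set of ordered bases of the $\FF_3$-vector space $\Lambda/3\Lambda$, and let $d \geq 1$ be its cardinality. We put $M^\flat= d \Lambda$ and $I= \Lambda \otimes \ZZ[X]$, and for $y \in \Lambda$ we put
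$$
i(dy)= y \otimes \sum_{x \in X} [x], \qquad j(y \otimes [x])=y.
$$
This factorization is functorial for isomorphisms, and we take the associated sequence \eqref{seq_C}.

Let a finite group $\Gamma$ act on $M$. It acts on $I$ through its image $\overline \Gamma$ in $\GL(\Lambda)$. By Minkowski's lemma, $\overline \Gamma$ embeds in $\GL(\Lambda/3\Lambda)$, so it acts freely on $X$. Let $x$ run through representatives of the orbits, $y$ through a basis of $\Lambda$, and $\gamma$ through $\overline \Gamma$. The elements $\gamma y \otimes [\gamma x]$ form a stable basis of $I$, and Proposition \ref{prop_key} applies.
\end{proof}

\subsection{The case of an arbitrary scheme}
Let $M$ be an $S$-module. There is a partition of $S$ on each member of which $M$ is a form of a constant group $M_0$. There we twist the sequence of Corollary \ref{cor_lattice} for $M_0$ by the $\Aut(M_0)$-torsor $\Isom(M_0,M)$. We obtain an exact sequence of $S$-modules
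$$
0 \to C(M) \to P(M) \to M \to 0,
$$
which is functorial for isomorphisms and commutes with base change.

For a reductive $S$-group scheme $G$, we apply Proposition \ref{prop_realize} to $P(\pi_1(G)) \to \pi_1(G)$. We call the resulting $t$-resolution
\begin{equation}\label{seq_can}
1 \to F_G \to G^{can} \to G \to 1
\end{equation}
the {\it canonical resolution} of $G$, and we put $Q_G=\corad(G^{can})$.

\begin{stheorem}\label{thm_main}
Let $S$ be a scheme and let $G$ be a reductive $S$-group scheme.

\sm

\noindent (1) The canonical resolution is functorial for isomorphisms and commutes with arbitrary base change. In particular the $S$-group scheme $\Aut(G)$ acts on \eqref{seq_can}.

\sm

\noindent (2) An $S$-scheme splits $\pi_1(G)$ if and only if it splits both $F_G$ and $Q_G$.

\sm

\noindent (3) The four assertions below are equivalent:

\sm

(i) $G$ is linear;

\sm

(ii) $\pi_1(G)$ is isotrivial;

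\sm

(iii) the canonical resolution is a flasque resolution;

\sm

(iv) some $t$-resolution of $G$ is a flasque resolution.

\sm

\noindent (4) In all cases, \eqref{seq_can} is a flasque resolution locally for the Nisnevich topology: each point of $S$ has an \'etale neighbourhood, with trivial residue extension, over which it is one. It also becomes one over every locally noetherian, geometrically unibranch $S$-scheme.
\end{stheorem}

\begin{proof}
(1) This follows from Proposition \ref{prop_realize} and from the same properties of $M \mapsto P(M)$.

\sm

\noindent (2) If $M$ is split, so are $P(M)$ and $C(M)$ by construction. Conversely $M$ is a quotient of $P(M)$. By (1) we may apply this over any $S$-scheme.

\sm

\noindent (3) $(i) \Longleftrightarrow (ii)$. This is Lemma \ref{lem_linear}.

\sm

\noindent $(ii) \Longrightarrow (iii)$. We may pass to a partition and assume that $M=\pi_1(G)$ is a form of a constant group $M_0$. The torsor $\Isom(M_0,M)$ is trivialized by a finite \'etale cover. By Lemma \ref{lem_finite}, after a further partition, it is induced from a torsor $Y$ under a finite group $\Gamma$ acting on $M_0$. Then $(Q_G)_*$ and $(F_G)_*$ are the twists of $P(M_0)$ and $C(M_0)$ by $Y$. By Corollary \ref{cor_lattice}, the dual of $P(M_0)$ is a permutation $\Gamma$-lattice and the dual of $C(M_0)$ is flasque. Thus $Q_G$ is quasi-trivial and $F_G$ is flasque.

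\sm

\noindent $(iii) \Longrightarrow (iv)$. This is clear.

\sm

\noindent $(iv) \Longrightarrow (ii)$. If $\widetilde G \to G$ is a flasque resolution, then $\pi_1(G)$ is a quotient of the isotrivial module $\pi_1(\widetilde G)= \corad(\widetilde G)_*$.

\sm

\noindent (4) The first assertion follows from (1), (3) and Lemma \ref{lem_nis}. Over a locally noetherian, geometrically unibranch scheme every torus is isotrivial \cite[X.5.16]{SGA3}, so $G$ becomes linear. We conclude again by (1) and (3).
\end{proof}

\begin{sremarks}
(a) The Nisnevich topology cannot be replaced by the Zariski topology in (4). Indeed there is a non-isotrivial torus over the local ring of a curve at a node \cite[X.1.6]{SGA3}, and by (3) it has no flasque resolution.

\sm

\noindent (b) If $G$ is semisimple, then $I=0$ and $P(\pi_1(G))=\ZZ[\pi_1(G)]$. Thus $Q_G$ is the Weil restriction of $\GG_m$ along the finite \'etale map $\pi_1(G) \to S$. On semisimple groups the canonical resolution is therefore functorial for all homomorphisms.

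\sm

\noindent (c) The canonical resolution is large. Suppose that $\rad(G)$ has rank $n$ and that $\pi_1(DG)$ has order $f$ and exponent $e$. By \eqref{seq_P}, $Q_G$ has rank $nd+f(de)^n$, where $d=|\GL_n(\FF_3)|$.
\end{sremarks}

\subsection{The connected case}
For lattices over a fixed finite group $\Gamma$, the classical resolution $\bigoplus_{\Gamma'} \ZZ[\Gamma/\Gamma'] \otimes M^{\Gamma'} \to M$ is functorial (compare \cite[Lemma 1.1]{EM}, \cite[Lemme 3]{CTS1}). It changes when $\Gamma$ is enlarged. A second factorization removes this dependence.

\begin{stheorem}\label{thm_connected}
Let $S$ be a connected scheme and let $e \geq 1$. Consider the category of linear reductive $S$-group schemes $G$ such that $e$ kills $\pi_1(DG)$, with all homomorphisms. It carries a functorial flasque resolution
$$
1 \to F \to \widetilde G \to G \to 1
$$
such that $F$ and $\corad(\widetilde G)$ are split by the minimal Galois cover which splits $\pi_1(G)$.
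\end{stheorem}

\begin{proof}
Let $\Pi$ be the profinite fundamental group of $S$ at a geometric point. Isotrivial $S$-modules are equivalent to finitely generated abelian groups with a continuous action of $\Pi$ \cite[X.1.2]{SGA3}. By Lemma \ref{lem_linear}, $M=\pi_1(G)$ is such a group. Its torsion is killed by $e$, so $\Lambda=eM$ is a lattice.

For an open normal subgroup $U$ of $\Pi$, let $V_U$ be the sum of the irreducible subrepresentations of $\Lambda \otimes \QQ$ whose kernel is exactly $U$. Put $\Lambda_U= \Lambda \cap V_U$. Then $\Lambda \otimes \QQ= \bigoplus_U V_U$ with finitely many non-zero terms, so $\bigoplus_U \Lambda_U$ has finite index in $M$. We put
$$
M^\flat= \bigoplus_U \, [\Pi:U] \, \Lambda_U, \qquad I= \bigoplus_U \Lambda_U \otimes \ZZ[\Pi/U],
$$
with the diagonal action on each summand of $I$. For $y \in \Lambda_U$ we put
$$
i\bigl( [\Pi:U] \, y \bigr)= y \otimes \sum_{g \in \Pi/U} [g], \qquad j(y \otimes [g])=y .
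$$
This is a $\Pi$-equivariant factorization. It is functorial in $M$: an equivariant map $M \to M'$ sends $eM$ to $eM'$, and it sends an irreducible representation to zero or to an isomorphic one.

Let $\Gamma$ be the image of $\Pi$ in $\Aut(M)$. If $\Lambda_U \neq 0$, then $\Pi/U$ is a quotient of $\Gamma$. Hence $\Pi$ acts on the factorization through $\Gamma$. Each $\Lambda_U \otimes \ZZ[\Pi/U]$ is a free $\ZZ[\Pi/U]$-module, so $I$ is a permutation $\Gamma$-lattice. By Proposition \ref{prop_key}, \eqref{seq_C} is a sequence of $\Gamma$-modules in which $P$ is a permutation lattice and $C$ is coflasque. It is functorial in $M$, and Proposition \ref{prop_realize} turns it into the required resolution.
\end{proof}

The fundamental group of an irreducible root system of rank $n$ has order at most $n+1$. Thus the choice $e=(r+1)!$ covers all linear groups of rank at most $r$.

\subsection{Coflasque resolutions}
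Coflasque resolutions were constructed over a field in \cite[\S 4]{CT} and, for linear groups, over a connected base in \cite[Theorem A.4.1]{Ce}. In bounded rank they can be chosen with both kinds of naturality.

\begin{stheorem}\label{thm_coflasque}
Let $r \geq 0$. On reductive group schemes of rank at most $r$, over arbitrary bases, there is a $t$-resolution which is functorial for all homomorphisms and commutes with base change. It is a coflasque resolution whenever $G$ is linear.
\end{stheorem}

\begin{proof}
Put $e=(r+1)!$, $d=|\GL_r(\FF_3)|$ and $N=de$. Let $M$ be a finitely generated abelian group of rank at most $r$ whose torsion is killed by $e$. We put $B=\Hom(M,\ZZ/N\ZZ)$ and
$$
Y(M)= \bigl\{ (m,\phi) \in M \oplus \ZZ^B \mid \phi(\chi) \equiv \chi(m) \bmod N \ \text{ for all } \chi \in B \bigr\}.
$$
We have an exact sequence
\begin{equation}\label{seq_Y}
0 \to N\ZZ^B \to Y(M) \to M \to 0 .
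\end{equation}
It is functorial in $M$: a map $f: M \to M'$ sends $(m,\phi)$ to $\bigl(f(m), \, \chi' \mapsto \phi(\chi' \circ f)\bigr)$.

Let a finite group $\Gamma$ act on $M$. Then $N\ZZ^B$ is a permutation lattice. We claim that $Y(M)_\Gamma$ is torsion free.

Let $\overline M$ be the quotient of $M$ by its torsion. The image of $\Gamma$ in $\GL(\overline M)$ has order dividing $d$ by Minkowski's lemma. Hence $d$ kills the torsion of $\overline M_\Gamma$, and $N$ kills the torsion of $M_\Gamma$.

Now let $(m,\phi)$ represent a torsion element of $Y(M)_\Gamma$. For $\chi \in B^\Gamma=\Hom(M_\Gamma, \ZZ/N\ZZ)$, evaluation at $\chi$ is an invariant linear form on $Y(M)$. Therefore $\phi(\chi)=0$ and $\chi(m)=0$. The class of $m$ in $M_\Gamma$ is thus torsion and divisible by $N$, so it is zero. Our element then comes from $(N\ZZ^B)_\Gamma$. This group is torsion free, and it embeds in $Y(M)_\Gamma$ since it embeds in $(\ZZ^B)_\Gamma$. The claim follows.

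The claim for the trivial group shows that $Y(M)$ is a lattice. For the subgroups of $\Gamma$, it shows that $Y(M)$ is flasque, so its dual is coflasque.

Homomorphisms of $S$-modules are constant locally for the \'etale topology. Hence \eqref{seq_Y} extends functorially to $S$-modules with stalks as above, compatibly with base change. We apply Proposition \ref{prop_realize} to $Y(\pi_1(G)) \to \pi_1(G)$. If $G$ is linear, Lemmas \ref{lem_linear} and \ref{lem_finite} show, as in Theorem \ref{thm_main}, that we obtain a coflasque resolution.
\end{proof}

\section{Obstructions to functoriality}

We show that a functorial resolution of $\GG_m$ and $\GG_m^2$ already forces cocharacters to lift additively, up to a fixed integer $N$.

\subsection{Additive vectors}
The following lemma is in the spirit of the Steinberg decompositions of Djament, Touz\'e and Vespa \cite{DTV}. We give a direct proof. We view a pair $(x,y)$ as the map $1 \mapsto (x,y)$.

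\begin{slemma}\label{lem_additive}
Let $V$ be a functor, not necessarily additive, from the full subcategory $\{\ZZ, \ZZ^2\}$ of abelian groups to free abelian groups of finite rank. Let $q: V(M) \to M$ be a natural epimorphism. Then there is $v \in V(\ZZ)$ such that $q(v)>0$ and
\begin{equation}\label{eq_add}
V(1,1)\,v= V(1,0)\,v+V(0,1)\,v .
\end{equation}
\end{slemma}

\begin{proof}
We may tensor with $\QQ$ and clear denominators at the end. For $a \geq 1$, the maps $[a]=V(a \cdot \mathrm{id})$ are natural endomorphisms of $V$. They generate a finite-dimensional commutative $\QQ$-algebra. Since $q \circ [a]=a \, q$, this algebra has a character $[a] \mapsto a$. We replace $V$ by the direct summand cut out by the corresponding local factor. Then $q$ is still onto and each $[a]/a$ is unipotent. In particular $V$ extends to rational matrices by $V(f/a)=[a]^{-1}V(f)$.

Choose $v \in V(\ZZ)$ with $q(v)=1$, and put $w(x,y)=V(x,y)\,v$ for $x,y \in \QQ$. For $t \in \QQ$, let $u(t)$ be the image under $V$ of $\left(\begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix}\right)$. It is conjugate to $u(2t)=u(t)^2$, so its eigenvalues are roots of unity. They have bounded degree over $\QQ$, so their orders divide an integer $m$ independent of $t$. Hence $u(t)=u(t/m)^m$ is unipotent. The map $t \mapsto \log u(t)$ is additive, hence $\QQ$-linear. It follows that $w(t,1)=u(t)\,w(0,1)$ is a polynomial in $t$. By symmetry so is $w(1,t)$.

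Put $U=[2]/2$. Since $U$ is unipotent, $U^n$ is a polynomial in $n$. As $n \to \infty$, we have in $V(\ZZ^2) \otimes \mathbb{R}$
$$
2^{-n} \, w(2^n,1)= U^n \, w(1,2^{-n})= U^n \, w(1,0) + o(1).
$$
The right-hand side has polynomial growth, so $w(t,1)$ has degree at most one. Write $w(t,1)=w(0,1)+t\,w'$. The polynomial $U^n w(1,0)$ then tends to $w'$, so it is constant and $w'=w(1,0)$. Taking $t=1$ gives \eqref{eq_add}.
\end{proof}

\subsection{Case of a fixed base}

\begin{stheorem}\label{thm_bound}
Let $S$ be a scheme over an infinite field $k$. Let $\cR$ be a full subcategory of reductive $S$-group schemes which contains $\GG_m$ and $\GG_m^2$ and carries a functorial $t$-resolution. Then there is an integer $N \geq 1$ which kills $\pi_1(DG)$ for every Chevalley $S$-group scheme $G$ in $\cR$.
\end{stheorem}

\begin{proof}
Fix a geometric point of $S$ and let $V(G)$ be the stalk of $\pi_1(\widetilde G)$ there. It is a lattice, functorial in $G$. Lemma \ref{lem_additive} gives $v \in V(\GG_m)$ which satisfies \eqref{eq_add} and has image $N \geq 1$ in $\pi_1(\GG_m)=\ZZ$.

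Let $G=G_0 \times_\ZZ S$ be a Chevalley group in $\cR$, and let $X_0$ be the cocharacter group of a split maximal torus of $G_0$. We define $s: X_0 \to V(G)$ by $s(\lambda)=V(\lambda)\,v$. For $\lambda, \mu \in X_0$, we apply the homomorphism $\GG_m^2 \to G$, $(x,y) \mapsto \lambda(x)\mu(y)$, to \eqref{eq_add}. This shows that $s$ is additive. By naturality, the image of $s(\lambda)$ in $\pi_1(G)$ is $N$ times the class of $\lambda$.

A coroot $\alpha^\vee$ extends to a homomorphism $\SL_2 \to G$. Through inner automorphisms of $G$, the group $\SL_2(k)$ then acts on the lattice $V(G)$. This action is trivial, because $\SL_2(k)$ has no non-trivial finite quotient and $\GL(V(G))$ is residually finite. Some element of $\SL_2(k)$ conjugates $\alpha^\vee$ to $-\alpha^\vee$. Thus $s(\alpha^\vee)=-s(\alpha^\vee)$, and $s(\alpha^\vee)=0$.

By (d), $s$ factors through $\pi_1(G)$. Multiplication by $N$ on $\pi_1(G)$ therefore factors through the lattice $V(G)$, and it kills the torsion $\pi_1(DG)$.
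\end{proof}

\begin{scorollary}\label{cor_sharp}
Let $S$ be a connected scheme over an infinite field. Let $\cK$ be a set of reduced root data containing those of $\GG_m$ and $\GG_m^2$. Let $\cR$ be the category of linear reductive $S$-group schemes with type in $\cK$, with all homomorphisms. The three assertions below are equivalent:

\sm

(i) the modules $\pi_1(DG)$, for $G$ in $\cR$, have bounded exponent;

\sm

(ii) $\cR$ carries a functorial flasque resolution;

\sm

(iii) $\cR$ carries a functorial $t$-resolution.
\end{scorollary}

\begin{proof}
The implication $(i) \Longrightarrow (ii)$ is Theorem \ref{thm_connected}, and $(ii) \Longrightarrow (iii)$ is clear. The exponent of $\pi_1(DG)$ depends only on the type of $G$, so $(iii) \Longrightarrow (i)$ follows from Theorem \ref{thm_bound}.
\end{proof}

For instance, over an infinite field, there is no functorial $t$-resolution on the category formed by $\GG_m$, $\GG_m^2$ and all the groups $\PGL_n$.

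\begin{sremark}
Some hypothesis on $S$ is needed in Theorem \ref{thm_bound}. Over $\Spec(\ZZ)$ all tori are split and $\Lie(T)=T_*$. A $t$-resolution $1 \to T \to H \to G \to 1$ then gives a surjection
$$
\Lie(G)= \Lie(H)/\Lie(T) \to \corad(H)_*/T_*= \pi_1(G).
$$
It is independent of $H$ and natural in $G$, because any homomorphism is covered by a morphism of $t$-resolutions whose source dominates a given one \cite[Proposition 2.8]{BG}. Proposition \ref{prop_realize} thus yields a functorial flasque resolution of all reductive $\ZZ$-group schemes.
\end{sremark}

\subsection{Case of tori}
Over a field, Theorems \ref{thm_main} and \ref{thm_connected} both apply to all tori. We show that they cannot be merged, and that the bound on the rank is needed in Theorem \ref{thm_coflasque}.

\begin{stheorem}\label{thm_tori}
Let $k$ be a field with infinite absolute Galois group. On tori over the field extensions of $k$, there is no flasque resolution, and no coflasque resolution, which is functorial for all homomorphisms and commutes with base change.
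\end{stheorem}

\begin{proof}
Assume that $\widetilde T \to T$ is such a resolution. In both cases $\widetilde T$ is a coflasque torus. Let $k_s$ be a separable closure of $k$ and put $\Pi=\Gal(k_s/k)$. For every $k$-torus $T$, the group $(\widetilde T_*)_\Pi$ is then torsion free.

Lemma \ref{lem_additive} gives a cocharacter $v$ of $\widetilde{\GG_m}$ over $k_s$ which satisfies \eqref{eq_add} and has positive image in $\ZZ$. Its Galois conjugates have the same properties. Replacing $v$ by their sum, we may assume that $v$ is defined over $k$. Let $N \geq 1$ be its image in $\ZZ$.

Let $T$ be a $k$-torus. A cocharacter $\lambda$ of $T$ over $k_s$ induces $\widetilde \lambda: (\widetilde{\GG_m})_{k_s} \to \widetilde T_{k_s}$, and we put $s(\lambda)= \widetilde \lambda \circ v$. As before, $s: T_* \to \widetilde T_*$ is additive and lifts multiplication by $N$. It is $\Pi$-equivariant, since the resolution commutes with base change along the automorphisms of $k_s$. Hence $N$ kills the torsion of $(T_*)_\Pi$.

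For $T=R_{L/k}(\GG_m)/\GG_m$, with $L/k$ finite Galois, the group $(T_*)_\Pi$ is cyclic of order $[L:k]$. These degrees are unbounded, which is a contradiction.
\end{proof}

We do not know whether, for a given $r$, groups of rank at most $r$ have a flasque resolution which is functorial for all homomorphisms and commutes with base change.

\appendix

\section{Isotriviality properties}

The first lemma replaces the Galois theory of a connected scheme.

\begin{slemma}\label{lem_finite}
Let $A$ be an abstract group and let $E$ be an $A$-torsor over $S$ which is trivialized by a finite \'etale cover. Then, on each member of a partition of $S$, the torsor $E$ is induced from a torsor under a finite group $\Gamma$ along a homomorphism $\Gamma \to A$.
\end{slemma}

\begin{proof}
After a partition, the cover $S' \to S$ has constant degree $n$. Replacing it by $\Isom(\{1, \dots, n\}_S, S')$, we may assume that it is a torsor under a finite group $\Sigma$. Choose an $S$-morphism $\phi: S' \to E$. For $\gamma \in \Sigma$ we write
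$$
\phi(x\gamma)= \phi(x) \, c_x(\gamma).
$$
Then $x \mapsto c_x$ is a locally constant map from $S'$ to the set of maps $c: \Sigma \to A$ with $c(1)=1$. It is equivariant for the right action of $\Sigma$ given by $(c\delta)(\gamma)= c(\delta)^{-1} c(\delta\gamma)$.

The orbits of this action define a partition of $S$, so we may assume that only the orbit of one map $c$ occurs. Let $\Gamma \subset \Sigma$ be the stabilizer of $c$. The restriction of $c$ to $\Gamma$ is a homomorphism. The open and closed subscheme $Y=\{x \mid c_x=c\}$ of $S'$ is a $\Gamma$-torsor over $S$, and $\phi: Y \to E$ is equivariant along $c$.
\end{proof}

\begin{slemma}\label{lem_nis}
Let $M$ be an $S$-module and let $s \in S$. There is an \'etale neighbourhood $(U,u)$ of $s$, with $\kappa(u)=\kappa(s)$, such that $M_U$ is isotrivial.
\end{slemma}

\begin{proof}
Choose an \'etale map $V \to S$ whose image contains $s$ and such that $M_V$ is constant. By \'etale localization of quasi-finite morphisms \cite[Tag 02LK]{Stacks}, there are an \'etale neighbourhood $(U,u)$ of $s$ with $\kappa(u)=\kappa(s)$ and an open subscheme $W$ of $V \times_S U$ which is finite over $U$ and has a point above $u$. We replace $U$ by the image of $W$. Then $W \to U$ is a finite \'etale cover which splits $M_U$.
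\end{proof}

\end{document}
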